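\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Initial-boundary value problem for stochastic transport equations with square integrable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

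\begin{abstract}
We study the Dirichlet problem for the transport equation with Brownian noise. For drifts in $L^2_{t,x}+L^1_tBV_x$ with integrable divergence, every bounded solution has a strong trace and is renormalized. Weak solutions exist, and we give a necessary and sufficient condition for their uniqueness. In particular, uniqueness holds for every square integrable drift whose divergence is integrable and bounded from above. The result is optimal: for $d\ge2$ and $s\ge0$, uniqueness holds for all divergence-free drifts in $L^q_tW^{s,p}_x$ if and only if $s\ge 2/\min\{p,q\}-1$.
\end{abstract}

\section{Introduction}

A Brownian perturbation of the velocity can turn an ill-posed transport equation into a well-posed one. In this article we determine how irregular the velocity is allowed to be. We consider the problem
\begin{equation}\label{IBVP}
\left\{
\begin{aligned}
&du+b(t,x)\cdot\nabla u\,dt+\nabla u\circ dB_t=0\quad\text{in }U_T:=(0,T)\times U,\\
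&u|_{t=0}=u_0,\qquad u|_{\Gamma_T}=u_b .
\end{aligned}\right.
\end{equation}
Here $U\subset\R^d$ is a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $\n$, and $\Gamma_T:=(0,T)\times\Gamma$. The process $B$ is a $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, whose filtration may be larger than that of $B$. The data are bounded and $u_0$ is $\mathcal F_0$-measurable. All time-dependent random fields, including $u_b$, are progressively measurable.

The drift is deterministic. Our basic hypothesis is
\begin{equation}\label{A}
b\in L^2(U_T)+L^1(0,T;BV(U)),\qquad \dive b\in L^1(U_T).
\end{equation}
Our explicit condition for uniqueness is that, for some non-negative $\mu\in L^1(0,T)$ and a.e. $t$,
\begin{equation}\label{H}
\int_U\phi^2\dive b(t)\,dx\le 2\int_U|\nabla\phi|^2dx+\mu(t)\int_U\phi^2dx
\qquad\text{for all }\phi\in C_c^\infty(U).
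\end{equation}
This holds if $\dive b\le\mu(t)$. After an integration by parts, it also holds if $b\in L^2(0,T;L^\infty(U))$, with no bound on the divergence.

Let us recall what is known for $U=\R^d$. The deterministic theory of DiPerna, Lions \cite{DL} and Ambrosio \cite{Am} requires one derivative of $b$. With noise, Flandoli, Gubinelli, Priola \cite{FGP} proved uniqueness for H\"older drifts. Attanasio, Flandoli \cite{AF} proved that bounded solutions are renormalized when $b\in L^1_tBV_x$, and deduced uniqueness from the parabolic equation for $\E\beta(u)$. Without derivatives, the strong theory of the equation and of its characteristics rests on the Ladyzhenskaya--Prodi--Serrin condition $b\in L^q_tL^p_x$, $d/p+2/q\le1$, or on form bounds with the same scaling; see \cite{KR,BFGM} and the recent account in \cite{LZ}. Galeati, Gerencs\'er \cite{GG} treat $b\in L^q_tC^s_x$ with $1<q\le 2$ and $s>2/q-1$. For divergence-free drifts, strong solvability of the characteristics from a fixed point can fail in $L^\infty_tC^{-\ve}_x$ \cite{HR} and in $L^\infty_tL^d_x$ \cite{LZ}.

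The closest results for merely integrable drifts are those of Maurelli \cite{Ma} and of Fedrizzi, Neves, Olivera \cite{FNO}, the latter for $b\in L^2_\loc$ with bounded divergence. They give uniqueness in restricted classes, by testing the solution against functionals of $B$. This identifies its conditional expectation given $B$, but yields neither renormalization nor strong convergence of approximations. For the advection-diffusion equation satisfied by $\E u$, the space $L^2_{t,x}$ is known to be the threshold for uniqueness with divergence-free drifts; see \cite{LL,BCC} and the counterexamples of Moerschell, Sorella \cite{MS}.

In bounded domains, the deterministic problem was studied in \cite{Ba,Bo,CDS}, and the stochastic problem with regular coefficients by Funaki \cite{Fu}. Our starting point is the paper of Neves, Olivera \cite{NO} on strong traces, existence and uniqueness for \eqref{IBVP}. They assume
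\[
b\in L^q(0,T;BV_\loc),\ q>2,\qquad \dive b\in L^1_\loc,\qquad |b|\le\alpha(t),\qquad \dive b\le\mu(t),
\]
with $\alpha,\mu$ integrable. These conditions imply \eqref{A} and \eqref{H}. The Green formula of \cite{NO} needs a correction, which is explained in Remark \ref{formulation}.

\medskip
We prove the following results.
\begin{enumerate}
\item Under \eqref{A} alone, every bounded distributional solution has a strong trace and is renormalized, and \eqref{IBVP} has a weak solution for all bounded data (Theorems \ref{strong}, \ref{renorm} and \ref{exist}).
\item Under \eqref{A}, uniqueness holds if and only if the associated parabolic problem with zero data has no nontrivial bounded non-negative solution. This is the case under \eqref{H} (Theorem \ref{main}). For $d\ge3$ the constant $2$ in \eqref{H} is optimal (Proposition \ref{hardy}).
\item For $d\ge2$ and $s\ge0$, uniqueness holds for all divergence-free $b\in L^q(0,T;W^{s,p}(U))$ if and only if $s\ge2/\min\{p,q\}-1$ (Theorem \ref{range}). For $s=0$ the condition is $p,q\ge2$, in every dimension.
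\item The uniqueness theory extends to $\R^d$. For divergence-free $b\in L^2_{t,x}$ it gives a unique almost everywhere stochastic flow, adapted to the Brownian filtration (Section \ref{Cauchy}).
\end{enumerate}
We do not treat unbounded or non-adapted solutions.

The main step is an estimate for the two-point function $w(t,x,y)=\E[u(t,x)u(t,y)]$, a classical object for stochastic flows \cite{LR}. It solves a degenerate equation which diffuses only in the directions $D=\nabla_x+\nabla_y$. But $\partial_jb(x)$ and $\partial_jb(y)$ are themselves $D$-derivatives. So the derivative of $b$ in the DiPerna--Lions commutator can be moved onto $w$ and absorbed by the diffusion, uniformly as $y\to x$.

\section{Existence of Weak Solutions}

Throughout, $b$ and $\dive b$ belong to $L^1(U_T)$. Condition \eqref{A} is assumed only where stated.

\subsection{Preliminaries and Background}

We write $\langle\cdot,\cdot\rangle$ for the integral of a product over $U$. Fix $h\in C^2(\overline U)$, positive in $U$ and equal to the distance to $\Gamma$ near $\Gamma$. Let $\eta_\delta=\eta(h/\delta)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1/2]$ and $\eta=1$ on $[1,\infty)$. Set
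\[
\cT=\{\vp\in W^{2,\infty}(U):\ \vp|_\Gamma=0\},\qquad A\vp=\dive(b\vp)+\tfrac12\Delta\vp .
\]
Every $\vp\in\cT$ satisfies $|\vp|\le Ch$. For drifts, $b^k\to b$ means that $b^k\to b$ and $h\dive b^k\to h\dive b$ in $L^1(U_T)$. Then $A^k\vp\to A\vp$ in $L^1(U_T)$ for $\vp\in\cT$. A drift is \emph{regular} if it belongs to $L^\infty(0,T;C_b^j(\R^d))$ for all $j$. Mollifying $\eta_\delta b$, we find regular drifts $b^k\to b$.

We cover $\overline U$ by finitely many open sets $O$, called charts. Each comes with a ball $Z\subset\R^d$ such that $(\overline O\cap\overline U)+\ve\overline Z\subset U$ for all small $\ve>0$. In each chart we fix $0\le\rho\in C_c^\infty(Z)$ with integral one, and put
\begin{equation}\label{moll}
u_\ve(t,x)=\int u(t,x+\ve z)\rho(z)\,dz,\qquad x\in O\cap\overline U .
\end{equation}

\medskip\noindent$\circ$ {\bf Distributional and weak solutions}\medskip

It is useful to allow a \emph{source}, that is, a field $f$ with $|f|\le f_0$ for a deterministic $f_0\in L^1(U_T)$. When no source is mentioned, $f=0$.

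\begin{definition}
A field $u\in L^\infty(U_T\times\Omega)$ is a distributional solution with initial datum $u_0$ and source $f$ if, for each $\vp\in C_c^\infty(U)$ and a.e. $(t,\omega)$,
\begin{equation}\label{dist}
\langle u(t),\vp\rangle=\langle u_0,\vp\rangle+\int_0^t\big(\langle u,A\vp\rangle+\langle f,\vp\rangle\big)ds+\int_0^t\langle u,\nabla\vp\rangle\cdot dB_s .
\end{equation}
A deterministic $v\in L^\infty(U_T)$ is a parabolic solution if it satisfies \eqref{dist} without the stochastic integral.
\end{definition}

Equation \eqref{dist} is the It\^o form of the Stratonovich equation, see \cite[Lemma 13]{FGP}. A parabolic solution solves $\partial_tv+b\cdot\nabla v-\frac12\Delta v=f$.

\begin{lemma}\label{weaktrace}
Let $u$ be a distributional solution with source $f$. There is a unique $\gamma u\in L^\infty(\Gamma_T\times\Omega)$ such that, for each $\vp\in\cT$ and a.e. $(t,\omega)$,
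\begin{equation}\label{green}
\begin{aligned}
\langle u(t),\vp\rangle={}&\langle u_0,\vp\rangle+\int_0^t\big(\langle u,A\vp\rangle+\langle f,\vp\rangle\big)ds\\
&-\frac12\int_0^t\!\!\int_\Gamma\gamma u\,\partial_\n\vp\,dr\,ds+\int_0^t\langle u,\nabla\vp\rangle\cdot dB_s .
\end{aligned}
\end{equation}
In each chart, $u_\ve|_{\Gamma_T}\rightharpoonup\gamma u$ weakly-$*$. Moreover,
\begin{equation}\label{layer}
\frac1\delta\int_0^\delta u(t,r-\tau\n(r))\,d\tau\rightharpoonup\gamma u(t,r)\quad\text{weakly-$*$ in }L^\infty(\Gamma_T\times\Omega)\text{ as }\delta\to0 .
\end{equation}
The same holds for parabolic solutions, without the stochastic integral.
\end{lemma}

\begin{proof}
1. Let $\vp\in\cT$ be supported in a chart and extended by zero. Its Laplacian in $\R^d$ is $1_U\Delta\vp-\partial_\n\vp\,dr$. The function $\vp^\ve(y)=\int\vp(y-\ve z)\rho(z)dz$ belongs to $C_c^\infty(U)$, and
\[
\langle u,\Delta\vp^\ve\rangle=\langle u_\ve,\Delta\vp\rangle-\int_\Gamma u_\ve\,\partial_\n\vp\,dr .
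\]
Also $\vp^\ve\to\vp$ uniformly, and $\nabla\vp^\ve\to\nabla\vp$ boundedly a.e. Testing \eqref{dist} with $\vp^\ve$, we obtain \eqref{green} with any weak-$*$ limit point of $u_\ve|_{\Gamma_T}$ in place of $\gamma u$. For smooth $\psi$ we have $h\psi\in\cT$ and $\partial_\n(h\psi)=-\psi$, so \eqref{green} determines $\gamma u$. Hence the limit point is unique, and the limits agree on overlapping charts. A partition of unity gives \eqref{green} for all $\vp\in\cT$.

2. Let $\Psi(\tau)=\tau-\tau^2/2$ on $[0,1]$ and $\Psi=1/2$ on $[1,\infty)$. Take $\vp=\delta\Psi(h/\delta)\psi$ in \eqref{green}. Then $\partial_\n\vp=-\psi$, and the functions $\vp$, $\nabla\vp$ and $\Delta\vp+\delta^{-1}\psi1_{\{h<\delta\}}$ tend to zero boundedly a.e. Therefore
\[
\frac1\delta\int_0^t\!\!\int_{\{h<\delta\}}u\psi\,dx\,ds\to\int_0^t\!\!\int_\Gamma\gamma u\,\psi\,dr\,ds\quad\text{in }L^2((0,T)\times\Omega).
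\]
The map $(r,\tau)\mapsto r-\tau\n(r)$ has Jacobian $1+O(\tau)$, and the averages in \eqref{layer} are uniformly bounded. So \eqref{layer} follows.
\end{proof}

\begin{definition}
A weak solution of \eqref{IBVP} is a distributional solution with initial datum $u_0$ and $\gamma u=u_b$. Equivalently, \eqref{green} holds with $u_b$ in place of $\gamma u$.
\end{definition}

\begin{remark}\label{closure}
The identities \eqref{dist} and \eqref{green} are linear, and the It\^o integral is weakly continuous on progressively measurable $L^2$ processes. So they pass to weak limits of uniformly bounded solutions, provided $b^k\to b$ and the data and the terms $\langle f^k,\vp\rangle$ converge weakly.
\end{remark}

\medskip\noindent$\circ$ {\bf Weak solutions for regular coefficients}\medskip

We use Funaki's stopped characteristics \cite{Fu}, with an added relaxation term. Let $b$ be regular, and let $X_{s,t}$ be the flow of $dX=b\,dt+dB$. For $(t,x)\in U_T$ put
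\[
Y_s=X_{s,t}^{-1}(x),\qquad \kappa=\sup\{s\in[0,t]:Y_s\notin U\},\qquad\sup\emptyset:=0 .
\]
Let $K\ge0$ be a bounded Borel function on $U_T$, let $g$ be a bounded field, and let $u_b$ be continuous in $(t,r)$. Define $u(t,x)=a(t)$, where
\begin{equation}\label{formula}
a'(s)=K(s,Y_s)\big(g(s,Y_s)-a(s)\big)\ \text{ on }(\kappa,t),\qquad
a(\kappa)=\begin{cases}u_b(\kappa,Y_\kappa),&Y_\kappa\in\Gamma,\\ u_0(Y_0),&\text{otherwise.}\end{cases}
\end{equation}
Any common bound for $|u_0|$, $|u_b|$ and $|g|$ is a bound for $|u|$.

\begin{lemma}\label{regular}
For each $\beta\in C^1(\R)$, the field $\beta(u)$ is a weak solution with data $\beta(u_0)$, $\beta(u_b)$ and source $f=\beta'(u)K(g-u)$. It satisfies \eqref{dist} for every $t$.
\end{lemma}

\begin{proof}
1. Fix $\vp\in C_c^\infty(U)$ and $y\in\R^d$. Write $X_t=X_{0,t}(y)$, $J_t=\det\nabla X_{0,t}(y)$ and $N_t=\vp(X_t)J_t$. By It\^o's formula,
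\[
dN=J\,(A\vp)(X)\,dt+J\,\nabla\vp(X)\cdot dB .
\]
On each component of $\{t:X_t\in U\}$, the adapted process $c_t=\beta(u(t,X_t))$ is absolutely continuous, with derivative $f(t,X_t)$. Consider the successive stopping times at which $X$ enters $\supp\vp$ and leaves a fixed neighbourhood $U'\Subset U$ of it. They are finitely many, and $N$ vanishes between an exit and the next entrance. Hence $d(cN)=c\,dN+Nf\,dt$. We integrate in $y$ by the stochastic Fubini theorem and change variables, which gives \eqref{dist}.

2. Run backwards, $Y$ is a Brownian motion with bounded drift, and every point of a $C^2$ boundary is regular for it. Thus, for $t>0$ and $x\to r\in\Gamma$, we have $\kappa\to t$ and $u(t,x)\to u_b(t,r)$ in probability. By \eqref{layer}, $\gamma\beta(u)=\beta(u_b)$.
\end{proof}

\begin{remark}\label{formulation}
In \cite{NO} the datum is imposed on a random influx zone, and the Green formula is written for test functions which need not vanish on $\Gamma$. Step 2 shows that the datum is in fact attained on all of $\Gamma_T$. Moreover, that formula fails for such test functions. Take $U=(0,1)$, $b=0$, $K=0$, $u_b=0$ and $0\le u_0\in C_c^\infty(U)$, $u_0\ne0$. The It\^o form of the formula in \cite{NO}, with $\vp=1$ on $\overline U$, makes $\int_Uu(t)\,dx$ a martingale, whatever the trace is. But \eqref{formula} gives
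\[
\int_Uu(t,x)\,dx=\int_Uu_0(y)\,1_{\{y+B_s\in U\text{ for all }s\le t\}}\,dy,
\]
whose mean is strictly decreasing. This is why we use only $\vp\in\cT$. By Theorem \ref{strong}, the datum is still attained in the strong sense.
\end{remark}

\subsection{Strong Stochastic Trace}

For $n\in\{1,2\}$ and $(x^1,\dots,x^n)\in U^n$, put
\[
\bb=(b(t,x^1),\dots,b(t,x^n)),\qquad D=\nabla_{x^1}+\dots+\nabla_{x^n},
\]
\[
\cL w=\partial_tw+\dive(\bb w)-w\dive\bb-\tfrac12D\cdot Dw .
\]
For $n=2$ this operator is degenerate. We first show that its bounded solutions nevertheless satisfy the energy identity. The norm $\|\cdot\|_*$ of $L^1_tBV_x$ is defined in the Appendix.

\begin{lemma}\label{energy}
Assume \eqref{A}. Let $w\in L^\infty((0,T)\times U^n)$ satisfy $\cL w=F\in L^1$ in distributions. Then $Dw\in L^2_\loc$, and for all $\Theta\in C_c^2((0,T)\times U^n)$,
\begin{equation}\label{cacc}
\int|D(\Theta w)|^2=\int w^2\big(\partial_t\Theta^2+\dive(\bb\,\Theta^2)+|D\Theta|^2\big)+2\int\Theta^2wF .
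\end{equation}
\end{lemma}

\begin{proof}
1. The function $\tilde w=\Theta w$ has compact support, and $\cL\tilde w=f-D\cdot g$ with
\[
f=\Theta F+w\big(\partial_t\Theta+\bb\cdot\nabla\Theta+\tfrac12D\cdot D\Theta\big)\in L^1,\qquad g=wD\Theta\in L^2 .
\]
For $\nu>0$ let $\phi=(1-\nu^2\Delta)^{-1}\tilde w$, where $\Delta$ and $\nabla$ act in all the variables of $\R^{nd}$. The Bessel kernel and its gradient are integrable, so $|\phi|+\nu|\nabla\phi|\le C$. By Plancherel's theorem, $\phi\in L^2_tH^2$, and $\phi\to\tilde w$, $\nu\nabla\phi\to0$ in $L^2$ as $\nu\to0$.

Test the equation with $2\varrho*\phi$, where $\varrho$ is an even space-time mollifier. The time derivative gives zero, since $\tilde w\mapsto\varrho*\phi$ is convolution with an even kernel. Removing $\varrho$, we obtain
\begin{equation}\label{Enu}
E_\nu:=\|D\phi\|_2^2+\nu^2\|D\nabla\phi\|_2^2
=2\int\tilde w\,\bb\cdot\nabla\phi+2\int(\tilde w\dive\bb+f)\phi+2\int g\cdot D\phi .
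\end{equation}
Fix $\theta\in C_c^\infty(U^n)$ equal to one near the spatial support of $\Theta$. Then
\begin{equation}\label{split}
2\int\tilde w\,\bb\cdot\nabla\phi=-\int\phi^2\dive(\theta\bb)+2\Lambda(b),\qquad
\Lambda(c):=\int\theta\,(\tilde w-\phi)\,\mathbf c\cdot\nabla\phi ,
\end{equation}
where $\mathbf c$ is built from $c$ as $\bb$ is from $b$.

2. \underline{Claim}: With $C$ independent of $\nu$ and $c$,
\begin{equation}\label{Lambda}
|\Lambda(c)|\le C\|c\|_*,\qquad
|\Lambda(c)|\le C\,\big\|\nu|\nabla\phi|\,\mathbf c\big\|_{L^2((0,T)\times U^n)}\big(1+E_\nu^{1/2}\big).
\end{equation}
For fixed $\nu$ the functional $\Lambda$ is continuous on $L^1$, so by mollification we may assume $c$ smooth in $x$. We have
\[
(\tilde w-\phi)\nabla\phi=-\nu^2\Delta\phi\,\nabla\phi=\dive S,\qquad
S=\nu^2\big(\tfrac12|\nabla\phi|^2I-\nabla\phi\otimes\nabla\phi\big).
\]
Let $S^k$ be the $k$-th diagonal $d\times d$ block of $S$. Since $\nabla\mathbf c$ is block diagonal,
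\[
\Lambda(c)=-\int\mathbf c\cdot S\nabla\theta-\sum_{k,i,j}\int(\partial_jc_i)(t,x^k)\,\theta S^k_{ij}.
\]
As $|S|\le C$, this gives the first bound. Next, $(\partial_jc_i)(t,x^k)=D_j[c_i(t,x^k)]$, so we may move $D_j$ onto $\theta S^k_{ij}$. The second bound then follows from $|S|\le C\nu|\nabla\phi|$ and $|DS|\le C\nu|\nabla\phi|\cdot\nu|D\nabla\phi|$.

3. Write $b=b_1+b_2$ with $b_1\in L^2$ and $\|b_2\|_*\le\vartheta$, by Lemma \ref{class}. From \eqref{Enu}--\eqref{Lambda} we get $E_\nu\le C(1+E_\nu^{1/2})$, so $E_\nu$ is bounded. Hence $D\tilde w\in L^2$, and consequently $D\phi\to D\tilde w$ in $L^2$ and $E_\nu\to\|D\tilde w\|_2^2$. Now $\nu\nabla\phi\to0$ boundedly in measure, so $\Lambda(b_1)\to0$. Also $|\Lambda(b_2)|\le C\vartheta$, and $\vartheta$ is arbitrary. Thus
\[
\int|D\tilde w|^2=\int\tilde w^2\dive\bb+2\int f\tilde w+2\int g\cdot D\tilde w .
\]
Since $\Theta$ is arbitrary, $Dw\in L^2_\loc$. Integration by parts gives $2\int g\cdot D\tilde w=\int w^2(|D\Theta|^2-\Theta\,D\cdot D\Theta)$, and \eqref{cacc} follows.
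\end{proof}

The next proposition takes the place of the commutator lemma.

\begin{proposition}\label{product}
Assume \eqref{A}. Let $u,u'$ be distributional solutions with initial data $u_0,u_0'$ and sources $f,f'$. Then $v=\E[uu']$ is a parabolic solution with initial datum $\E[u_0u_0']$, source $\E[fu'+uf']$ and trace $\gamma v=\E[\gamma u\,\gamma u']$.
\end{proposition}

\begin{proof}
It suffices to prove the Green formula for $v$ with $\vp\in\cT$ supported in a chart. Put
\[
w(t,x,y)=\E[u(t,x)u'(t,y)],\qquad F(t,x,y)=\E[f(t,x)u'(t,y)+u(t,x)f'(t,y)],
\]
and $w^\ve(t,x,z)=w(t,x,x+\ve z)$, $F^\ve(t,x,z)=F(t,x,x+\ve z)$. By continuity of translations, $w^\ve\to v$ and $F^\ve\to\E[fu'+uf']$ in $L^1((0,T)\times(O\cap U)\times Z)$.

1. Apply It\^o's product rule to $\langle u,\vp_1\rangle\langle u',\vp_2\rangle$, where $\vp_1\in\cT$ and $\vp_2\in C_c^\infty(U)$. The covariation is $\langle u,\nabla\vp_1\rangle\cdot\langle u',\nabla\vp_2\rangle dt$, and $\frac12\Delta_x+\frac12\Delta_y+\nabla_x\cdot\nabla_y=\frac12D\cdot D$. So, for $\Phi=\vp_1(x)\vp_2(y)$ and a.e. $t$,
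\begin{equation}\label{two}
\begin{aligned}
\int_{U^2}w(t)\Phi={}&\int_{U^2}\E[u_0(x)u_0'(y)]\Phi+\int_0^t\!\!\int_{U^2}\Big(w\big(\dive(\bb\Phi)+\tfrac12D\cdot D\Phi\big)+F\Phi\Big)\\
&-\frac12\int_0^t\!\!\int_\Gamma\!\int_U\E[\gamma u(s,r)u'(s,y)]\;\n(r)\cdot\nabla_x\Phi(r,y)\,dy\,dr\,ds .
\end{aligned}
\end{equation}
By density of sums of products, $\cL w=F$. For the same reason we may take $\Phi=\vp(x)\ve^{-d}\rho((y-x)/\ve)$. Note that $D$ annihilates functions of $y-x$. With $v^\ve=\E[u\,u'_\ve]$, we get
\begin{equation}\label{veps}
\begin{aligned}
\langle v^\ve(t),\vp\rangle={}&\langle\E[u_0u'_{0,\ve}],\vp\rangle+\int_0^t\Big(\langle v^\ve,A\vp\rangle+\Big\langle\int F^\ve\rho\,dz,\vp\Big\rangle\Big)ds\\
&-\frac12\int_0^t\!\!\int_\Gamma\E[\gamma u\,u'_\ve]\,\partial_\n\vp\,dr\,ds+R_\ve(t),
\end{aligned}
\end{equation}
where
\begin{equation}\label{Reps}
R_\ve(t)=\int_0^t\!\!\int_U\!\int_Z\vp\,w^\ve\Big[\rho(z)\dive b(x+\ve z)+\frac{b(x+\ve z)-b(x)}{\ve}\cdot\nabla\rho(z)\Big]dz\,dx\,ds .
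\end{equation}
By Lemma \ref{weaktrace}, all the other terms of \eqref{veps} have the required limits. It remains to show that $R_\ve(t)\to0$.

2. \underline{Claim}: The functions $\nabla_x(\vp w^\ve)$, with $\vp w^\ve$ extended by zero, are bounded in $L^2((0,T)\times\R^d\times\supp\rho)$ as $\ve\to0$.

Take $\psi\in C_c^\infty(Z)$ equal to one on $\supp\rho$, and $\zeta\in C_c^2((0,T)\times(O\cap U))$. Use \eqref{cacc} with $\Theta=\zeta(t,x)\psi((y-x)/\ve)$, and substitute $y=x+\ve z$. Then $D$ becomes $\nabla_x$, and
\[
\begin{aligned}
J:={}&\int\psi^2|\nabla_x(\zeta w^\ve)|^2\\
={}&\int\psi^2(w^\ve)^2\Big(\partial_t\zeta^2+\dive(b\zeta^2)+\zeta^2\dive b(x+\ve z)+|\nabla\zeta|^2\Big)+2\int\psi^2\zeta^2w^\ve F^\ve\\
&+2\int(\zeta w^\ve)^2\,\frac{b(x+\ve z)-b(x)}{\ve}\cdot\psi\nabla\psi .
\end{aligned}
\]
The first two integrals are bounded. In the third we apply \eqref{quot} for each $z$, with $G=(\zeta w^\ve)^2$, and obtain the bound $C(1+J^{1/2})$. Hence $J\le C$. The constant does not depend on $\ve$, and depends on $\zeta$ only through bounds for $\|\zeta\|_\infty$, $\|\nabla\zeta\|_\infty$ and $\|\partial_t\zeta\|_1$.

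Since $|\vp|\le Ch$, the functions $\eta_\delta\vp$ are uniformly Lipschitz. Mollifying them and multiplying by time cutoffs of total variation $2$, we can let $\zeta\to\vp$ with these three norms bounded. This proves the claim.

3. By the claim and weak compactness, $\nabla(\vp v)\in L^2$. So $G_\ve=\vp(w^\ve-v)$ is uniformly bounded and tends to zero in $L^1$, and $\nabla_xG_\ve$ is bounded in $L^2$, for $z\in\supp\rho$. The bracket in \eqref{Reps} equals $\ve^{-1}\dive_z[\rho(z)(b(x+\ve z)-b(x))]$, so its integral in $z$ vanishes. We may therefore replace $\vp w^\ve$ by $G_\ve$.

The term with $\dive b$ then tends to zero by equi-integrability. For the other term, Lemma \ref{class} gives $b=b_0+b_1+b_2$ with $b_0\in C_c^\infty(U_T)$ and $\|b_1\|_2+\|b_2\|_*\le\vartheta$. By \eqref{quot}, this term is at most $C\|\nabla b_0\|_\infty\|G_\ve\|_1+C\vartheta$. We let $\ve\to0$ and then $\vartheta\to0$.
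\end{proof}

\begin{theorem}\label{strong}
Assume \eqref{A}. The trace of every distributional solution $u$ is strong:
\[
\lim_{\delta\to0}\frac1\delta\int_0^\delta\E\int_{\Gamma_T}|u(t,r-\tau\n(r))-\gamma u(t,r)|^2\,dr\,dt\,d\tau=0 .
\]
\end{theorem}

\begin{proof}
Expand the square, and apply \eqref{layer} to $u$ and to the parabolic solution $\E u^2$. The limit is $\int_{\Gamma_T}\big(\gamma(\E u^2)-\E(\gamma u)^2\big)$, which is zero by Proposition \ref{product}.
\end{proof}

\subsection{Weak solutions for non-regular coefficients}

\begin{theorem}\label{exist}
Let $b,\dive b\in L^1(U_T)$ and $|u_0|,|u_b|\le M$. Then \eqref{IBVP} has a weak solution with $|u|\le M$.
\end{theorem}

\begin{proof}
Take regular drifts $b^k\to b$. Averaging $u_b$ over the past and along $\Gamma$, we find continuous adapted fields $u_b^k\to u_b$ in $L^2$, with $|u_b^k|\le M$. Let $u^k$ be given by \eqref{formula} with $K=0$. By Lemma \ref{regular} and Remark \ref{closure}, any weak limit point of $u^k$ is a weak solution.
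\end{proof}

\section{Uniqueness}

\subsection{Renormalization and the uniqueness theorem}

As in \cite{AF,NO}, uniqueness will follow from the parabolic equation for $\E u^2$. First we show that Proposition \ref{product}, which concerns only means, implies the renormalization property.

\begin{theorem}\label{renorm}
Assume \eqref{A}. If $u$ is a distributional solution and $\beta\in C(\R)$, then $\beta(u)$ is a distributional solution with initial datum $\beta(u_0)$ and trace $\beta(\gamma u)$.
\end{theorem}

\begin{proof}
1. Put $K=h^{-2}|A(h^2)|$ and $K^k=\min\{K,k\}$. The function $K$ is integrable on $(0,T)\times U'$ for each smooth $U'\Subset U$. The equations below are understood on these subdomains. Take regular $b^k\to b$, and let $u^k$ be given by \eqref{formula} with $b^k$, $K^k$, $g=u$, initial datum $u_0$ and boundary datum zero.

Along a subsequence, $u^k\rightharpoonup\bar u$ and $(u^k)^2\rightharpoonup\overline{u^2}$. By Lemma \ref{regular} and Remark \ref{closure}, these limits are distributional solutions with sources $K(u-\bar u)$ and $2K(u\bar u-\overline{u^2})$. The weak limit of $\E|u^k-u|^2$ is
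\[
e=\E\big[\overline{u^2}-2u\bar u+u^2\big]\ge0 .
\]
By Proposition \ref{product}, $e$ is a parabolic solution with zero initial datum and source
\[
\E\big[2K(u\bar u-\overline{u^2})-2Ku(u-\bar u)\big]=-2Ke .
\]

2. Test this equation with $\eta_\delta h^2$. We have $A(h^2)-2Kh^2\le0$ and
\[
|A(\eta_\delta h^2)-\eta_\delta A(h^2)|\le C(1+|b|)1_{\{h<\delta\}} .
\]
Letting $\delta\to0$, we get $\langle e(t),h^2\rangle\le0$. So $e=0$, that is, $u^k\to u$ in $L^2(U_T\times\Omega)$.

For $\beta\in C^1$, the source $\beta'(u^k)K^k(u-u^k)$ of $\beta(u^k)$ now tends to zero locally in $L^1$. Hence $\beta(u)$ is a distributional solution. Continuous $\beta$ follow by uniform approximation. The trace is identified by Theorem \ref{strong} and \eqref{layer}.
\end{proof}

In the next two lemmas, $\cL$ is the operator with $n=1$.

\begin{lemma}\label{parabolic}
Assume \eqref{A}. Let $v\ge0$ be a parabolic solution with zero initial datum and $\gamma v=0$. Then $v\in L^2(0,T;H_0^1(U))$. For convex $\beta\in C^2(\R)$ with $\beta(0)=\beta'(0)=0$, and a.e. $t$,
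\begin{equation}\label{entropy}
\int_U\beta(v(t))+\frac12\int_0^t\!\!\int_U\beta''(v)|\nabla v|^2\le\int_0^t\!\!\int_U\beta(v)\dive b .
\end{equation}
\end{lemma}

\begin{proof}
1. By \eqref{cacc}, with time cutoffs of bounded variation, $\nabla v\in L^2((0,T)\times U')$ for $U'\Subset U$. We apply the chain rule to the mollified equation and use Lemma \ref{comm}. For compactly supported $\vp\in\cT$, this gives
\begin{equation}\label{chain}
\langle\beta(v(t)),\vp\rangle+\frac12\int_0^t\langle\beta''(v)|\nabla v|^2,\vp\rangle\,ds=\int_0^t\langle\beta(v),A\vp\rangle\,ds .
\end{equation}
We have $0\le\beta(v)\le Cv$, and by \eqref{layer}
\begin{equation}\label{small}
\int_0^T\!\!\int_{\{h<\delta\}}v=o(\delta).
\end{equation}
For $\vp\in\cT$ we have $|A(\eta_\delta\vp)-\eta_\delta A\vp|\le C(|b|+\delta^{-1})1_{\{h<\delta\}}$. By \eqref{small} and monotone convergence, \eqref{chain} therefore holds for all non-negative $\vp\in\cT$.

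2. Take $\vp=1-e^{-h/\delta}$, and write $b=b_1+b_2$ as in Lemma \ref{class}. Then
\[
A\vp-\vp\dive b=e^{-h/\delta}\Big(\frac{b\cdot\nabla h}{\delta}-\frac{|\nabla h|^2}{2\delta^2}+\frac{\Delta h}{2\delta}\Big)
\le e^{-h/\delta}\Big(\frac{|b_1|^2}{2}+\frac{C|b_2|}{\delta}+\frac C\delta\Big).
\]
Multiply by $\beta(v)$, integrate, and let $\delta\to0$. The first term tends to zero by dominated convergence. For the other two, write $e^{-h/\delta}=\int_0^\infty e^{-\tau}1_{\{h<\delta\tau\}}d\tau$. The third then tends to zero by \eqref{small}. The second is at most $C\|b_2\|_*$ by \eqref{strip}, which is arbitrarily small. This proves \eqref{entropy}.

With $\beta(v)=v^2$ we get $\nabla v\in L^2(U_T)$. By \eqref{small}, the Sobolev trace of $v$ is zero.
\end{proof}

\begin{lemma}\label{sub}
Assume \eqref{A}. Let $v\in L^2(0,T;H^1_0(U))$, with $0\le v\le1$ and $v\ne0$. Suppose that $\cL v\le0$ in $\mathcal D'((-\infty,T)\times U)$, where $v$ and $b$ are extended by zero to $t<0$. Then \eqref{IBVP} has a nonzero weak solution with zero data.
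\end{lemma}

\begin{proof}
1. With $v_\ve$ and $r_\ve$ as in Lemma \ref{comm}, and $\ve\ll\delta$,
\[
\cL(\eta_\delta v_\ve)\le R_{\delta,\ve}:=\eta_\delta r_\ve+v_\ve\big(b\cdot\nabla\eta_\delta-\tfrac12\Delta\eta_\delta\big)-\nabla\eta_\delta\cdot\nabla v_\ve .
\]
By that lemma,
\[
\limsup_{\ve\to0}\|hR_{\delta,\ve}\|_1\le C\int_0^T\!\!\int_{\{h<\delta\}}\Big(|b|+\frac vh+|\nabla v|\Big).
\]
This tends to zero with $\delta$, by Hardy's inequality. For fixed $\delta,\ve$, the function $\eta_\delta v_\ve$ has bounded spatial derivatives up to order two. So we may mollify it over past times, and replace $b$ by a nearby regular drift, with an arbitrarily small $L^1$ error in the inequality.

We obtain regular drifts $b^k\to b$ and functions $V^k\in C^2(\overline{U_T})$ which vanish at $t=0$ and near $\Gamma$, such that $0\le V^k\le1$, $V^k\to v$ in $L^1$, and
\[
K^k:=(\cL^kV^k)^+\quad\text{satisfies}\quad\|hK^k\|_1\to0 .
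\]

2. Let $u^k$ be given by \eqref{formula} with $b^k$, $K^k$, $g=1$ and zero data. Thus $u^k=1-\exp(-\int_\kappa^tK^k(s,Y_s)ds)$. It\^o's formula along the backward characteristic gives
\[
V^k(t,x)=\E\int_\kappa^te^{-\int_s^tK^k(\tau,Y_\tau)d\tau}\,(\cL^kV^k+K^kV^k)(s,Y_s)\,ds\le2\,\E u^k(t,x).
\]
The sources $K^k(1-u^k)$ tend to zero against every $\vp\in\cT$, because $|\vp|\le Ch$. So a weak limit point $u$ is a weak solution with zero data, and $\E u\ge v/2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume \eqref{A}. The following are equivalent.
\begin{enumerate}
\item[(a)] For all bounded data, \eqref{IBVP} has exactly one weak solution.
\item[(b)] The only non-negative parabolic solution with zero initial datum and zero trace is $v=0$.
\end{enumerate}
Both hold under \eqref{H}. When they hold, the solution is stable: if $u^k$ are uniformly bounded weak solutions whose drifts satisfy \eqref{A} and $b^k\to b$, and whose data converge in $L^2$ to those of $u$, then $u^k\to u$ in $L^2(U_T\times\Omega)$.
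\end{theorem}

\begin{proof}
1. Assume (b). Existence is Theorem \ref{exist}. If $u$ is the difference of two solutions, then $\E u^2$ is a parabolic solution with zero data, by Proposition \ref{product}. Hence $u=0$. Conversely, if (b) fails, then (a) fails by Lemmas \ref{parabolic} and \ref{sub}.

2. Assume \eqref{H}, and let $v$ be as in (b). To reach the critical constant we use an exponential function of $v$, as Kinzebulatov does in \cite{Ki}. By density, \eqref{H} holds for bounded $\phi\in H^1_0(U)$, hence for $\phi=\sinh(\lambda v(t))$ with $\lambda>0$. For $\beta(v)=\sinh^2(\lambda v)$ we have
\[
\tfrac12\beta''(v)|\nabla v|^2=2|\nabla\phi|^2-\lambda^2|\nabla v|^2 .
\]
So \eqref{entropy} and \eqref{H} give
\[
\int_U\sinh^2(\lambda v(t))\le\lambda^2\|\nabla v\|_{L^2(U_T)}^2+\int_0^t\mu(s)\int_U\sinh^2(\lambda v(s))\,ds .
\]
By Gronwall's inequality, the left side is at most $C\lambda^2$. Letting $\lambda\to\infty$, we find $v=0$.

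3. By Theorem \ref{renorm}, $(u^k)^2$ and $u^2$ are weak solutions with squared data. By Remark \ref{closure} and uniqueness, $u^k\rightharpoonup u$ and $(u^k)^2\rightharpoonup u^2$. So the convergence is strong.
\end{proof}

\subsection{Optimality of the hypotheses}

\begin{proposition}\label{hardy}
Let $d\ge3$, $0\in U$ and $b=c\,x/|x|^2$ with $c>0$. Then \eqref{A} holds, and uniqueness holds if and only if $c\le(d-2)/2$. In particular, the constant $2$ in \eqref{H} cannot be increased.
\end{proposition}

\begin{proof}
We have $b\in L^2$ and $\dive b=c(d-2)|x|^{-2}\in L^1$. By Hardy's inequality, \eqref{H} holds with $4c/(d-2)$ in place of $2$. This gives uniqueness for $c\le(d-2)/2$.

Otherwise $a:=2c+2-d>0$. Let $G(\tau)=\int_\tau^\infty s^{a-1}e^{-s^2/2}ds$, so that $G''+(\tau+(1-a)/\tau)G'=0$. Then $G(|x|/\sqrt t)$ is bounded, and $\cL$ annihilates it for $x\ne0$, $t>0$. Choose $R>0$ with $R\sqrt T<\operatorname{dist}(0,\Gamma)$, and put
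\[
v=\big(G(|x|/\sqrt t)-G(R)\big)^+/G(0)\quad\text{for }t>0,\qquad v=0\quad\text{for }t\le0 .
\]
Then $v\in L^2(0,T;H_0^1(U))$, and $\cL v\le0$ away from $x=0$. Cutting out $\{|x|<\delta\}$ from a test function produces an error $O(\delta^{d-2})$. So $\cL v\le0$ everywhere, and Lemma \ref{sub} applies.
\end{proof}

Below, $W^{s,p}$ is the Sobolev--Slobodeckij space, with $W^{0,p}=L^p$.

\begin{theorem}\label{range}
Let $d\ge2$, $1\le p,q\le\infty$ and $s\ge0$. Weak solutions of \eqref{IBVP} are unique for every divergence-free $b\in L^q(0,T;W^{s,p}(U))$ if and only if
\begin{equation}\label{threshold}
s\ge\frac{2}{\min\{p,q\}}-1 .
\end{equation}
\end{theorem}

The counterexamples unmix a fine oscillation, as in Depauw \cite{De}. They do so slightly faster than the noise can act, as in \cite{MS}. The second one moves different cells at different times, an idea used by Bru\`e, Colombo, Kumar \cite{BCK}.

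\begin{proof}
Under \eqref{threshold}, uniqueness follows from Lemma \ref{embed} and Theorem \ref{main}. For the converse, we construct two divergence-free drifts, each having a nonzero weak solution with zero data. The first belongs to $L^q_tW^{s,p}_x$ whenever $s<2/q-1$, and the second whenever $s<2/p-1$.

1. \emph{The drifts.} Write $x=(x',x'')\in\R^2\times\R^{d-2}$. Let $m$ be a large integer; the constants below do not depend on it. Fix a dyadic cube $P=Q_m\times P''\Subset U$ of side $2^{-m}$. A square of level $k\ge m$ is a dyadic subsquare $Q$ of $Q_m$ with side $2^{-k}$, and $P_Q:=Q\times P''$. Put
\[
N_k=2^kk^4,\qquad \ell_k=4^{-k}k^{-14},\qquad \tau_k=\ell_k-4\ell_{k+1}\simeq4^{-k}k^{-15}.
\]
Each square $Q$ of level $k$ receives a time window $I_Q=(t_Q-\ell_k,t_Q]$, starting from $I_{Q_m}=(0,\ell_m]\subset(0,T)$. The square is \emph{active} during $(t_Q-\tau_k,t_Q]$. We divide the rest of $I_Q$ into four intervals of length $\ell_{k+1}$. In the first construction, all four children of $Q$ receive the last of these intervals. In the second, they receive one each.

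Choose $\xi_k\in\R^2$ with $|\xi_k|=N_k$ and
\[
\xi_{k+1}=\xi_k-\zeta_k,\qquad\zeta_k=\lambda_k\xi_k^\perp,\qquad\lambda_k=(N_{k+1}^2/N_k^2-1)^{1/2}\in[1,C].
\]
Let $\Sigma_k$ be smooth and $2\pi$-periodic, with $\Sigma_k'(y)=y$ for $|y|\le\pi-k^{-2}$, $|\Sigma_k|+|\Sigma_k'|\le C$ and $|\Sigma_k''|\le Ck^2$. Let $\chi_Q\in C_c^\infty(Q)$ equal one at distance at least $1/N_k$ from $\partial Q$, with $|\nabla^j\chi_Q|\le CN_k^j$ for $j\le2$. We define $b(t)$ as the sum, over the squares active at time $t$, of the fields
\[
b_Q=\frac{1}{\lambda_k\tau_kN_k^2}\Big(\nabla^\perp\big[\chi_Q(x')\,\Sigma_k(\zeta_k\cdot x')\big],\,0\Big).
\]
Where $\chi_Q=1$, this is the shear $-\tau_k^{-1}N_k^{-2}\,\Sigma_k'(\zeta_k\cdot x')\,\xi_k$.

We have $|b_Q|\le Ck^{11}2^k$ and $|\nabla b_Q|\le Ck^{17}4^k$. Let $0\le s<1$. In the first construction, level $k$ is active for a time $\tau_k$, during which $\|b(t)\|_{W^{s,p}}\le Ck^{17}2^{k(1+s)}$ by interpolation. So $b\in L^q_tW^{s,p}_x$ if $q(1+s)<2$. In the second, at most one square is active at each time, and $\|b(t)\|_{W^{s,p}}\le Ck^{17}2^{k(1+s-2/p)}$. So $b\in L^\infty_tW^{s,p}_x$ if $p(1+s)<2$. The rest of the proof is the same for both drifts.

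2. \emph{Approximate solutions.} Let $b^n$ retain only the levels $k<n$. It is regular and divergence-free, and $b^n\to b$. Define $u^n$ by \eqref{formula} with drift $b^n$, $K=0$ and zero data, but restarted at finitely many times, as follows. For each $Q$ of level $n$, at time $t_Q$ we replace the values $u^n(t_Q-)$ on $P_Q$ by
\[
a_Q+(1-|a_Q|)\cos(\xi_n\cdot x'),\qquad a_Q(x''):=\frac1{|Q|}\int_Qu^n(t_Q-,x',x'')\,dx' .
\]
Then $u^n$ is adapted and $|u^n|\le1$. The mean of $\cos(\xi_n\cdot x')$ on $Q$ is $O(n^{-4})$. So, for $\vp\in\cT$, the sizes of the jumps of $\langle u^n,\vp\rangle$ add up to at most $C_\vp(2^{-n}+n^{-4})$. By Lemma \ref{regular} and Remark \ref{closure}, a weak limit point $u$ of $u^n$ is a weak solution with zero data. We must show that $u\ne0$.

3. \emph{Good characteristics.} For $x\in P$, let $Y$ be the backward characteristic of $b^n$ with $Y_{\ell_m}=x$. Call $(x,\omega)$ \emph{bad} if there is a square $Q$ of some level $k\in[m,n]$ such that $Y_{t_Q}\in P_Q$ and one of the following holds:
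\begin{enumerate}
\item[(i)] $Y_{t_Q}$ is within $k^2/N_k$ of $\partial P_{Q'}$ for a child $Q'$ of $Q$;
\item[(ii)] $\zeta_k\cdot Y'_{t_Q}$ is within $(1+\lambda_k)k^{-2}$ of $\pi+2\pi\mathbb Z$;
\item[(iii)] the oscillation of $B$ on $I_Q$ exceeds $k^{-2}/N_k$.
\end{enumerate}
Conditions (i) and (ii) describe a fraction $O(k^{-2})$ of $P_Q$. Event (iii) has probability at most $C\ell_kN_k^2k^4=Ck^{-2}$. For each $\omega$, the map $x\mapsto Y_{t_Q}$ preserves volume. Summing over $Q$ and $k$, we see that the bad set has measure at most $C|P|/m$ in $P\times\Omega$.

\underline{Claim}: Let $(x,\omega)$ be good, and let $Y_{t_Q}\in P_Q$ with $Q$ of level $k\le n$. Then $|Y_t-Y_{t_Q}|\le C_0/N_k$ for all $t\in I_Q$.

We use downward induction on $k$. If $k=n$, no drift acts in $P_Q$ during $I_Q$, and the claim follows because (i) and (iii) fail. If $k<n$, let $Q'$ be the child with $Y_{t_Q}\in P_{Q'}$. Follow the path as long as it stays in $P_{Q'}$. While $Q$ is active, it moves by at most $C/N_k$. During $I_{Q'}$ it moves by at most $C_0/N_{k+1}\le C_0/(2N_k)$. At the other times of $I_Q$ the drift vanishes in $P_{Q'}$, so it moves only with $B$. The total is at most $C_0/N_k$ for a suitable $C_0$. If $m^2>C_0+1$, the failure of (i) shows that the path never leaves $P_{Q'}$ during $I_Q$. This proves the claim.

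A good pair thus determines squares $Q_m\supset Q_{m+1}\supset\dots\supset Q_n$ with $y_k:=Y_{t_{Q_k}}\in P_{Q_k}$. While $Q_k$ is active, the path stays where $\chi_{Q_k}=1$, so $\zeta_k\cdot Y'$ changes only through $B$. As (ii) and (iii) fail, for $k<n$ we get
\[
y_{k+1}'=y_k'+N_k^{-2}\sigma_k\,\xi_k+O(k^{-2}/N_k),\qquad\sigma_k\equiv\zeta_k\cdot y_k'+O(k^{-2})\pmod{2\pi},
\]
where $\sigma_k$ is the average of $\Sigma_k'(\zeta_k\cdot Y')$ over the active period. Taking the scalar product with $\xi_{k+1}=\xi_k-\zeta_k$ gives $\xi_{k+1}\cdot y'_{k+1}\equiv\xi_k\cdot y_k'+O(k^{-2})$. Hence
\begin{equation}\label{phase}
\xi_n\cdot y_n'\equiv\xi_m\cdot x'+O(1/m)\pmod{2\pi}.
\end{equation}

4. \emph{Conclusion.} At times in $I_{Q_k}\setminus I_{Q_{k+1}}$ a good path lies in $P_{Q_{k+1}}$, where no replacement then occurs. During $I_{Q_n}$ it lies in $P_{Q_n}$. So it stays in $U$ and meets exactly one replacement. Therefore $u^n(t_{Q_n}-,y_n)=0$, and by \eqref{phase}
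\[
|u^n(\ell_m,x)-\cos(\xi_m\cdot x')|\le2|a_{Q_n}(y_n'')|+C/m .
\]
For fixed $\omega$, the map $x\mapsto y_n$ is injective and volume preserving on the good set. Summing over the squares of level $n$, we deduce that
\[
\E\sum_Q\int_{P_Q}|a_Q|\le\E\sum_Q\int_{P_Q}|u^n(t_Q-)|\le C|P|/m .
\]
It follows that $\E\int_P|u^n(\ell_m,x)-\cos(\xi_m\cdot x')|\,dx\le C|P|/m$.

Choose $\vp\in C_c^\infty(P)$ with $|\vp|\le1$ and $\int\vp\cos(\xi_m\cdot x')\ge|P|/4$. For $m$ large and fixed, and $n\to\infty$,
\[
|P|/8\le\E\langle u^n(\ell_m),\vp\rangle=\E\int_0^{\ell_m}\langle u^n,A^n\vp\rangle\,dt+o(1).
\]
Thus $\E\int_0^{\ell_m}\langle u,A\vp\rangle\,dt>0$, and $u\ne0$.
\end{proof}

\subsection{The Cauchy problem}\label{Cauchy}

Proposition \ref{product} and Theorem \ref{renorm} prescribe no boundary data, so they apply on every ball of $\R^d$. This removes the $BV$ requirement from the main theorem of \cite{AF} for locally square integrable drifts.

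\begin{theorem}\label{whole}
Let $b=b'+b''$ satisfy \eqref{A} on every ball. Suppose that $\dive b'\in L^1_\loc([0,T]\times\R^d)$, $\dive b'\le\mu(t)$ with $\mu\in L^1(0,T)$, and
\[
\frac{|b'|}{1+|x|}\in L^1(0,T;L^1(\R^d))+L^1(0,T;L^\infty(\R^d)),\qquad b''\in L^2(0,T;L^\infty(\R^d)).
\]
For bounded $u_0$, there is a unique bounded distributional solution in $\R^d$. It is renormalized. If $b^k$ are regular and $(b^k,\dive b^k)\to(b,\dive b)$ in $L^1_\loc([0,T]\times\R^d)$, then $u_0\circ(X^k_{0,t})^{-1}$ converges to it locally in $L^2$.
\end{theorem}

\begin{proof}
Existence, renormalization and convergence are proved as before, once uniqueness is known. Let $u_0=0$ and $v=\E u^2$. Identity \eqref{chain} is local, and we use it with $\beta(v)=v^2$. We integrate the term with $b''$ by parts and apply Young's inequality. For $0\le\vp\in C_c^2(\R^d)$, this gives
\[
\int v^2(t)\vp\le\int_0^t\!\!\int v^2\Big(b'\cdot\nabla\vp+\tfrac12\Delta\vp+\big(\mu+\|b''(s)\|_\infty^2\big)\vp\Big).
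\]
By truncation we may take $\vp=(1+|x/R|^2)^{-d}$, $R\ge1$. It satisfies $|\nabla\vp|\le C\vp/(R+|x|)$ and $|\Delta\vp|\le C\vp$. Let $c$ be the $L^1_{t,x}$ part of $|b'|/(1+|x|)$. Gronwall's inequality gives
\[
\int v^2(t)\vp\le C\int_0^T\!\!\int|c|\,\frac{1+|x|}{R+|x|},
\]
with $C$ independent of $R$. Letting $R\to\infty$, we get $v=0$.
\end{proof}

\begin{corollary}
Let $b\in L^2((0,T)\times\R^d)$ be divergence-free. There is a field $X_t(x)$, adapted to the filtration of $B$, such that
\[
X_t(x)=x+\int_0^tb(s,X_s(x))\,ds+B_t\quad\text{on }[0,T],\text{ for a.e. }(x,\omega),
\]
and $(X_t)_\#dx\le dx$ for a.e. $(t,\omega)$. Every $(\mathcal F_t)$-adapted solution field with $(X_t)_\#dx\le C\,dx$ coincides with it a.e.
\end{corollary}

\begin{proof}
Take regular divergence-free $b^k\to b$ in $L^2$, and fix $t$. Extend the drifts by zero to $[-1,0]$, and extend $B$ by an independent Brownian motion. For $\vp\in C_c(\R^d)$, the field $(\tau,x)\mapsto\vp(X^k_{t-\tau,t}(x))$ solves the Cauchy problem with drift $-b^k(t-\tau)$ and Brownian motion $B_{t-\tau}-B_t$. By Theorem \ref{whole}, it converges locally in $L^2$.

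For $\tau>t$ this field is a translate of $\vp(X^k_{0,t})$ by a random vector which does not depend on $k$. So $\vp(X^k_{0,t})$ converges locally in measure on $\R^d\times\Omega$. Since $\|X^k_{0,t}-x-B_t\|_{L^2(dx)}\le C$, the maps $X^k_{0,t}$ converge locally in measure to some $X_t$. Fatou's lemma gives $(X_t)_\#dx\le dx$. Approximating $b$ in $L^2$ by continuous fields, we find $b^k(s,X^k_{0,s})\to b(s,X_s)$ locally in $L^1$. This gives the equation.

For any solution field as in the statement and $u_0\in C_c(\R^d)$, the density of $(X_t)_\#(u_0\,dx)$ is bounded. By It\^o's formula it is a distributional solution. So Theorem \ref{whole} determines $\int u_0\,\vp(X_t)\,dx$ for all $u_0$ and $\vp$, and hence determines $X$.
\end{proof}

\section{Appendix}

We collect here three facts about the class \eqref{A}. Vector fields on $U$ are extended by zero, and
\[
\|c\|_*:=\int_0^T\|c(t)\|_{BV(\R^d)}\,dt .
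\]
By the trace theorem for $BV$ functions, this is finite for $c\in L^1(0,T;BV(U))$.

\begin{lemma}\label{class}
Let $b\in L^2(U_T)+L^1(0,T;BV(U))$. For each $\vartheta>0$ we can write $b=b_1+b_2$ with $b_1\in L^2(U_T)$ and $\|b_2\|_*\le\vartheta$. For any decomposition, any bounded $G\in L^2(0,T;H^1(\R^d))$, $y\in\R^d$ and $\delta>0$,
\begin{gather}
\Big|\int_0^T\!\!\int_{\R^d}G\,\big(b(t,x+y)-b(t,x)\big)\Big|\le|y|\big(\|\nabla G\|_2\|b_1\|_2+\|G\|_\infty\|b_2\|_*\big),\label{quot}\\
\int_0^T\!\!\int_{\{h<\delta\}}|b_2|\le C\delta\|b_2\|_* .\label{strip}
\end{gather}
\end{lemma}

\begin{proof}
Let $c$ be a component of the $BV$ part, and let $c^j$ be its truncation at heights $\pm j$. By the coarea formula, the total variation of $(c-c^j)(t)$ is $\int_{|\lambda|>j}\operatorname{Per}\{c(t)>\lambda\}\,d\lambda$. So $\|c-c^j\|_*\to0$ by dominated convergence. The bounded function $c^j$ can be moved to the $L^2$ part.

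For \eqref{quot}, we transfer the translation from $b_1$ to $G$, and use $\|b_2(\cdot+y)-b_2\|_1\le|y|\,\|b_2\|_*$. Averaging this last inequality over $|y|<2\delta$ gives \eqref{strip} for small $\delta$, because a fixed fraction of the ball $B(x,2\delta)$ lies outside $U$ when $h(x)<\delta$. For large $\delta$, \eqref{strip} is trivial.
\end{proof}

The next lemma is a variant of the commutator estimates in \cite{DL,LL}.

\begin{lemma}\label{comm}
Assume \eqref{A}. Let $v\in L^\infty(U_T)$, with $\nabla v\in L^2((0,T)\times U')$ for all $U'\Subset U$. Define $v_\ve$ by \eqref{moll} with a standard mollifier $\rho$. Then $r_\ve:=\cL v_\ve-(\cL v)_\ve\to0$ in $L^1((0,T)\times U')$ for all $U'\Subset U$.
\end{lemma}

\begin{proof}
The commutator is the integral in $z$ of $v(x+\ve z)$ times the bracket in \eqref{Reps}. That bracket has zero integral, so
\[
r_\ve=\int\big(v(x+\ve z)-v(x)\big)\Big[\rho(z)\dive b(x+\ve z)+\frac{b(x+\ve z)-b(x)}\ve\cdot\nabla\rho(z)\Big]dz .
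\]
The first term tends to zero by equi-integrability. With $U'\Subset U''\Subset U$, the $L^1$ norm of the second is at most
\[
C\|\nabla v\|_{L^2((0,T)\times U'')}\sup_{|y|\le\ve}\|b_1(\cdot+y)-b_1\|_2+C\|v\|_\infty\|b_2\|_* .
\]
We conclude by Lemma \ref{class}.
\end{proof}

\begin{lemma}\label{embed}
If $s\ge0$ and \eqref{threshold} holds, then
\[
L^q(0,T;W^{s,p}(U))\subset L^2(U_T)+L^1(0,T;W^{1,1}(U)).
\]
\end{lemma}

\begin{proof}
Let $r=\min\{p,q\}$. The cases $r=1$ and $r\ge2$ are immediate, so we may assume $1<r<2$ and $s=2/r-1$. Extend $b(t)$ to a torus containing $U$. Let $\Delta_j$, $j\ge0$, be Littlewood--Paley projections, and let $\tilde\Delta_j$ be enlarged ones, with $\tilde\Delta_j\Delta_j=\Delta_j$. Put
\[
b_1=\sum_j\tilde\Delta_j\big(1_{\{|\Delta_jb|\le2^j\}}\Delta_jb\big),\qquad
b_2=\sum_j\tilde\Delta_j\big(1_{\{|\Delta_jb|>2^j\}}\Delta_jb\big).
\]
By almost orthogonality and Bernstein's inequality,
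\[
\|b_1(t)\|_2^2+\|b_2(t)\|_{W^{1,1}}\le C\sum_jc_j,\qquad c_j:=\int\min\{|\Delta_jb|^2,2^j|\Delta_jb|\}\,dx .
\]
For every $\theta\in[1,2]$ we have $c_j\le2^{j(2-\theta)}\|\Delta_jb\|_\theta^\theta$. Let $a=\|b(t)\|_{W^{s,p}}$, which is comparable to the $\ell^p$ norm of $2^{js}\|\Delta_jb\|_p$.

If $p=r$, then $sp=2-p$, and $\theta=p$ gives $\sum c_j\le Ca^r$. If $p>r=q$, then $c_j\le C4^j(a\,4^{-j/q})^\theta$ for $1\le\theta\le\min\{p,2\}$. We use $\theta=1$ when $4^j\le a^q$, and $\theta=\min\{p,2\}>q$ otherwise. Both series are geometric, and again $\sum c_j\le Ca^r$. In both cases $a^r\in L^1(0,T)$.
\end{proof}

\end{document}
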